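\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\im}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tz}{\tilde z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

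\title{Star-shaped periodic solutions of Hara's delay system:\\ Existence, classification and global dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Hara's delay system $\dot z(t)=-\alpha(1-|z(t)|^2)e^{\im\theta}z(t-1)$ for all $\alpha>0$ and $0<|\theta|<\pi/2$. Motonaga and Takayasu recently gave a computer-assisted proof that it has star-shaped periodic solutions at seven parameter values. We construct these solutions in terms of elliptic functions for every rational $\theta/\pi$ and every $\alpha>\alpha_0=\pi^2/(2\pi-4|\theta|)$. For irrational $\theta/\pi$, the same formula gives a solution that is dense in an annulus. We also find a Lyapunov functional, classify all periodic solutions and determine their stability. The circular orbit loses its stability exactly at $\alpha_0$. Beyond this value, an open and dense set of initial histories with $|z(0)|<1$ gives solutions that converge exponentially to the explicit one, up to a rotation and a time shift. This proves Hara's conjecture of 1997 with two necessary corrections: a nowhere dense set of histories must be excluded, and the conjectured radii of the annulus are reached only as $\alpha\to\infty$. The proofs use no numerical computation.
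\end{abstract}

{\raggedright\noindent\textbf{Keywords:} delay differential equations, star-shaped periodic solutions, Lyapunov functional, elliptic functions, Floquet multipliers\par}

\section{Introduction}

A delay differential equation (DDE) defines a semiflow on an infinite-dimensional space of histories. Periodic solutions can often be found by bifurcation theory, fixed point theorems or rigorous numerics. It is much less common that one can list all of them and decide which one a typical solution approaches.

In this paper we do so for the planar system which, in the complex coordinate $z=x+\im y$, reads
\begin{equation}\label{eq:DDE}
\dot z(t)=-\alpha\bigl(1-|z(t)|^2\bigr)e^{\im\theta}z(t-1),
\qquad \alpha>0,\quad 0<|\theta|<\frac\pi2 .
\end{equation}
Complex conjugation changes the sign of $\theta$. We therefore assume throughout that
\[
0<\theta<\frac\pi2,\qquad\text{and we put}\qquad \gamma=\frac\pi2-\theta .
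\]
By a theorem of Hara and Sugie~\cite{HS}, the linearization of \eqref{eq:DDE} at zero is asymptotically stable exactly when $\alpha<\gamma$. For $\alpha>\gamma$, Hara~\cite{Hara} found the circular orbit
\[
(CO)\qquad z(t)=\sqrt{1-\gamma/\alpha}\;e^{-\im\gamma t}.
\]
His simulations for larger $\alpha$ led to the following conjecture, which we paraphrase from the formulation in~\cite{MT}.

\begin{conjecture}[Hara~\cite{Hara}]\label{conj}
There is a number $\alpha_0>\gamma$ with the following properties.
\begin{enumerate}
\item For $\gamma<\alpha\le\alpha_0$, the orbit $(CO)$ is stable and no other nonconstant periodic solution is.
\item For $\alpha>\alpha_0$, the orbit $(CO)$ is unstable. A solution with $0<|z(0)|<1$ tends to a star-shaped periodic solution if $\theta/\pi$ is rational, and it densely fills the annulus $\sin\theta\le|z|\le1$ if $\theta/\pi$ is irrational.
\end{enumerate}
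\end{conjecture}

Sakata and Hara~\cite{SH} treated an analogue with a piecewise constant argument, and Takayasu~\cite{Tak} studied \eqref{eq:DDE} numerically. The closest earlier work is that of Motonaga and Takayasu~\cite{MT}, who made the notion of a star-shaped solution precise.

\begin{definition}[Star-shaped periodic solution~\cite{MT}]\label{def:star}
For coprime integers $0<m<p$, a \emph{star-shaped periodic solution of type $(p,m)$} is a solution $z:\R\to\C$ of \eqref{eq:DDE} with nonconstant modulus such that $z(t+2)=e^{-2\pi\im m/p}z(t)$ for all $t$.
\end{definition}

\begin{theorem}[Motonaga--Takayasu~\cite{MT}]\label{thm:MT}
Suppose that $(\pi/\theta,\alpha)$ equals $(3,6)$, $(4,4)$, $(5,4)$, $(6,13/5)$, $(7,5/2)$, $(10,5/2)$ or $(35,5/2)$, and write $\gamma/\pi=m/p$ in lowest terms. Then there is a star-shaped periodic solution of type $(p,m)$ with fundamental period $2p$ and winding number $-m$.
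\end{theorem}

Their proof starts from the ansatz $z(t)=w(t)e^{-\im\gamma t}$ with a $2$-periodic profile $w$, and validates the Fourier coefficients of $w$ by interval arithmetic. They list as open problems the existence for other parameters, the completeness of the periodic families, the value of $\alpha_0$, stability and attraction, and the radii of the annulus. We work in their rotating frame and answer each of these questions.

Let $K=K(k)$ and $E=E(k)$ be the complete elliptic integrals of modulus $k\in(0,1)$, let $k'=\sqrt{1-k^2}$, and let $\dn$ be the Jacobi function of modulus $k$. Define
\begin{equation}\label{eq:Gamma}
\Delta(\psi)=\sqrt{1-k'^2\sin^2\psi},\qquad
\Gamma(\psi,k)=\int_0^\psi\frac{E-k'^2K\sin^2\phi}{\Delta(\phi)}\,d\phi,
\end{equation}
so that $2\Gamma/\pi$ is Heuman's Lambda function. From now on
\[
\alpha_0=\frac{\pi^2}{4\gamma}=\frac{\pi^2}{2\pi-4\theta}.
\]
Our first result extends Theorem~\ref{thm:MT} to all $\theta$ and all $\alpha>\alpha_0$.

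\begin{theorem}[Existence of star-shaped solutions]\label{thm:exist}
Let $\alpha>\alpha_0$. There is a unique pair $(\psi,k)\in(0,\pi/2)\times(0,1)$ such that
\[
K(k)=\alpha\sin\psi,\qquad \Gamma(\psi,k)=\gamma .
\]
Put $r_-=\cos\psi$, $r_+=\Delta(\psi)$ and $r(t)=\bigl(1-\sin^2\psi\,\dn^2(Kt)\bigr)^{1/2}$. Then
\begin{equation}\label{eq:explicit}
\tz(t)=r(t)\exp\Bigl(-\im\alpha r_-r_+\int_0^t\bigl(r(s)^{-2}-1\bigr)\,ds\Bigr)
\end{equation}
solves \eqref{eq:DDE} and satisfies $\tz(t+2)=e^{-2\im\gamma}\tz(t)$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\gamma/\pi=m/p$ in lowest terms, then $\tz$ is a star-shaped periodic solution of type $(p,m)$ with fundamental period $2p$ and winding number $-m$. Its curve has exactly $p$ vertices, that is, points of maximal modulus.
\item If $\gamma/\pi$ is irrational, then for every $T$ the closure of $\{\tz(t):t\ge T\}$ is the annulus $r_-\le|z|\le r_+$.
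\item We have $\sin\theta<r_-<r_+<1$. For fixed $\theta$, both $r_--\sin\theta$ and $1-r_+$ are $O(\alpha e^{-2\alpha\cos\theta})$ as $\alpha\to\infty$.
\end{enumerate}
\end{theorem}

To describe the dynamics, let $X=C([-1,0],\C)$, regarded as a real Banach space, and let
\[
\Omega=\{\varphi\in X:|\varphi(0)|<1\}.
\]
The history of $z$ at time $t$ is $z^{[t]}=z(t+\cdot)\in X$. Rotations map solutions to solutions, so we group a solution $z:\R\to\C$ with its rotations into the \emph{family} $\{e^{\im\chi}z^{[t]}:\chi,t\in\R\}\subset X$. Stability, instability and convergence refer to the distance in $X$ from this set. The family of $(CO)$ is just its periodic orbit.

\begin{theorem}[Global dynamics]\label{thm:main}
Let $\cK_s$ be the family of the zero solution if $0<\alpha\le\gamma$, of $(CO)$ if $\gamma<\alpha\le\alpha_0$, and of $\tz$ if $\alpha>\alpha_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
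\item Every nonconstant periodic solution of \eqref{eq:DDE} belongs to one of the explicit families listed in Theorem~\ref{thm:class}. Only finitely many of the listed families lie in $\Omega$, and every solution starting in $\Omega$ converges to one of them.
\item The family $\cK_s$ is asymptotically stable, and all other listed families are unstable.
\item The basin of attraction of $\cK_s$ is open and dense in $\Omega$. It is all of $\Omega$ if $\alpha\le\gamma$.
\item If $\alpha>\alpha_0$, then for every solution $z$ starting in this basin there are $\chi,t_0\in\R$ and $C,\varepsilon>0$ such that
\[
|z(t)-e^{\im\chi}\tz(t+t_0)|\le Ce^{-\varepsilon t}\qquad(t\ge0).
\]
\end{enumerate}
\end{theorem}

Thus part~1 of Conjecture~\ref{conj} and the instability of $(CO)$ hold as stated. The rest of part~2 holds for an open and dense set of initial histories, with the radii $r_\pm$ in place of $\sin\theta$ and $1$. Neither change can be avoided. The orbit $(CO)$ itself is an exceptional solution, and by Theorem~\ref{thm:main}(a) no solution starting in $\Omega$ accumulates at the unit circle. Theorem~\ref{thm:exist}(c) shows that Hara's radii are correct up to an error that is exponentially small in $\alpha$.

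The proofs rest on three facts. First, \eqref{eq:DDE} has a Lyapunov functional whose dissipation vanishes in $\Omega$ precisely on the solutions that satisfy the ansatz of~\cite{MT}. Second, these solutions obey an integrable ODE, the two-site Ablowitz--Ladik lattice~\cite{AL}. Third, after a scalar change of variables, the coefficients of their variational equation have period equal to the delay. Stability then becomes a question about a self-adjoint periodic Dirac operator. We are not aware of an earlier appearance of these facts for \eqref{eq:DDE}.

Several of the tools are well established. The reduction of symmetric periodic solutions of a DDE to a Hamiltonian ODE is due to Kaplan and Yorke~\cite{KY}. Nakata~\cite{Nak1,Nak2} used it to obtain elliptic solutions of period two for distributed delays. For scalar equations, see~\cite{CW} on the stability of Kaplan--Yorke solutions and~\cite{LN} on the classification of periodic solutions. Elliptic waves of the Ablowitz--Ladik lattice are discussed in~\cite{BS}. Characteristic matrices for DDEs whose period is commensurate with the delay are treated in~\cite{HVL,dW}. The computation in Section~\ref{subsec:tori} follows the method of finite-gap theory~\cite{DMN}, and the use of a dense range property to show that stable sets are thin goes back to Henry~\cite{Henry}.

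Section~\ref{sec:lyap} introduces the Lyapunov functional. Section~\ref{sec:class} classifies the $2$-periodic profiles and proves Theorem~\ref{thm:exist}. It also gives the exact parameter range in which star-shaped periodic solutions exist. Section~\ref{sec:floquet} counts the unstable Floquet multipliers, and Section~\ref{sec:global} proves Theorem~\ref{thm:main}.

\section{A Lyapunov functional in the rotating frame}\label{sec:lyap}

We write $c^*$ for the complex conjugate of $c$. The substitution $z(t)=w(t)e^{-\im\gamma t}$ turns \eqref{eq:DDE} into
\begin{equation}\label{eq:w}
\dot w(t)=\im\gamma w(t)-\im\alpha\bigl(1-|w(t)|^2\bigr)w(t-1).
\end{equation}
The histories of $z$ and $w$ differ by a rotation and by the fixed isometry $\varphi(s)\mapsto e^{-\im\gamma s}\varphi(s)$ of $X$. Hence $\Omega$ and the distances to families are the same in both frames, and we use the same name for corresponding families. Let $\Phi_t$ be the local semiflow of \eqref{eq:w} on $X$, and let $F=\Phi_2$. The map $F$ is $C^1$ on its open domain and its derivatives are compact operators; see~\cite{HVL}.

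On the functions $w$ and $P$, a subscript $j$ denotes a delay by $j$, as in $w_j(t)=w(t-j)$. Define real functions $P,h,g$ by
\[
P=1-|w|^2,\qquad h+\im g=w^*w_1 .
\]
Equation \eqref{eq:w} gives
\begin{equation}\label{eq:Pg}
\dot P=-2\alpha gP\quad(t>0),\qquad
\dot h+\im\dot g=\im\alpha\bigl(P|w_1|^2-P_1w^*w_2\bigr)\quad(t>1).
\end{equation}
By the first equation, $P$ is always positive, always zero or always negative for $t\ge0$. So $\Omega$ and $\partial\Omega$ are forward invariant. Solutions starting in $\overline\Omega$ exist for all $t\ge0$, and they satisfy $|w|\le1$ and $|\dot w|\le\gamma+\alpha$ for $t\ge1$. Consequently the sets $\Phi_t(\overline\Omega)$, $t\ge2$, lie in one compact subset of $X$.

\begin{proposition}[Lyapunov functional]\label{prop:lyap}
For a solution of \eqref{eq:w} and $t\ge1$, put
\[
V(t)=-g(t)+\alpha\int_{t-1}^tP(s)\Bigl(1-\tfrac12P(s-1)\Bigr)ds .
\]
Then, for $t>1$,
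\begin{equation}\label{eq:Vdot}
\dot V(t)=-\frac\alpha2\,P(t-1)\,|w(t)-w(t-2)|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Insert $|w_1|^2=1-P_1$ and $2\re(w^*w_2)=2-P-P_2-|w-w_2|^2$ into the imaginary part of the second equation of \eqref{eq:Pg}. This gives
\[
\dot g=\alpha P\bigl(1-\tfrac12P_1\bigr)-\alpha P_1\bigl(1-\tfrac12P_2\bigr)+\tfrac\alpha2P_1|w-w_2|^2 .
\]
The first two terms on the right are the derivative of the integral term in $V$.
\end{proof}

For $\varphi\in\overline\Omega$, let $\cV(\varphi)$ be the value $V(1)$ for the solution starting at $\varphi$. Then $\cV$ is continuous and rotation invariant, and $\cV(\Phi_t\varphi)=V(t+1)$.

\begin{corollary}[Necessity of the ansatz]\label{cor:ansatz}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The functional $\cV$ is nonincreasing along orbits in $\overline\Omega$. It is constant along the orbit of $\varphi\in\Omega$ if and only if $F(\varphi)=\varphi$.
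\item If $z$ is a nonconstant periodic solution of \eqref{eq:DDE}, then $P$ never vanishes and $w$ is $2$-periodic.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from \eqref{eq:Vdot}. In (b), $P\equiv0$ would make $z$ constant. So $P$ has a strict sign and $V$ is monotone on $\R$. Since $P$ and $g=\imag\bigl(e^{-\im\gamma}z(t)^*z(t-1)\bigr)$ have the period of $z$, so does $V$. Hence $V$ is constant, and \eqref{eq:Vdot} gives $w=w_2$.
\end{proof}

\section{Integrable reduction and classification}\label{sec:class}

\subsection{The reduced system and its solution}

Let $w$ be a $2$-periodic solution of \eqref{eq:w}. Put $u=e^{-\im\gamma t}w=z$ and $v=e^{-\im\gamma t}w_1$. Then
\begin{equation}\label{eq:dimer}
\dot u=-\im\alpha(1-|u|^2)v,\qquad \dot v=-\im\alpha(1-|v|^2)u,
\end{equation}
and
\begin{equation}\label{eq:closing}
(u,v)(t+1)=e^{-\im\gamma}(v,u)(t).
\end{equation}
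Conversely, let $(u,v)$ satisfy \eqref{eq:dimer} and \eqref{eq:closing}, and put $w=e^{\im\gamma t}u$. Then $w(t\pm1)=e^{\im\gamma t}v(t)$, so $w$ is a $2$-periodic solution of \eqref{eq:w}.

For any solution of \eqref{eq:dimer}, write $P=1-|u|^2$, $Q=1-|v|^2$ and $h+\im g=u^*v$, in agreement with the earlier notation. Then
\begin{equation}\label{eq:PQg}
\dot P=-2\alpha gP,\qquad \dot Q=2\alpha gQ,\qquad \dot g=\alpha(P-Q),\qquad \dot h=0 .
\end{equation}
In particular, $h$ and $PQ$ are constant.

We use standard formulas for elliptic functions from~\cite{BF}. In particular,
\[
\frac{dK}{dk}=\frac{E-k'^2K}{kk'^2},\qquad \frac{dE}{dk}=\frac{E-K}{k},\qquad
E=\int_0^K\dn^2\tau\,d\tau=\int_0^K\frac{k'^2}{\dn^2\tau}\,d\tau .
\]
Averaging the last two integrals gives $E>k'K$, and hence $\partial_\psi\Gamma>0$. The numerator in \eqref{eq:Gamma} equals $K\Delta(\phi)^2-(K-E)$, so Legendre's relation gives
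\begin{equation}\label{eq:legendre}
\Gamma(\pi/2,k)=\frac\pi2,\qquad\text{and therefore}\qquad \Gamma(\pi-\psi,k)=\pi-\Gamma(\psi,k).
\end{equation}

\begin{lemma}[Explicit integration]\label{lem:dimer}
Let $\psi\in(0,\pi)$, $k\in(0,1)$ and $A=\sin\psi$. The solution of \eqref{eq:dimer} with
\begin{equation}\label{eq:ic}
u(0)=\cos\psi,\qquad v(0)=\Delta(\psi)
\end{equation}
satisfies $P=A^2\dn^2\tau$ and $Q=A^2k'^2/\dn^2\tau$, where $\tau=\alpha At$. With $T=K/(\alpha A)$, we have
\begin{equation}\label{eq:halfperiod}
(u,v)(t+T)=e^{-\im\Gamma(\psi,k)}(v,u)(t).
\end{equation}
\end{lemma}

\begin{proof}
Since $(\log\dn)''=k'^2/\dn^2-\dn^2$, the stated $P$ and $Q$ together with $g=-A(\log\dn)'(\tau)$ solve \eqref{eq:PQg} with the correct initial values.

The map $(u,v)\mapsto e^{-\im\Gamma}(v,u)$ is a symmetry of \eqref{eq:dimer}, so it suffices to prove \eqref{eq:halfperiod} at $t=0$. Both sides are real analytic in $\psi\in(0,\pi)$, so we may assume $\psi<\pi/2$. Then $u$ never vanishes, and
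\begin{equation}\label{eq:phase}
\frac{d}{dt}\arg u=-\frac{\alpha hP}{1-P},\qquad h=\cos\psi\,\Delta(\psi).
\end{equation}
At time $T$ we have $P(T)=Q(0)$ and $u^*v=h=u(0)v(0)$. Hence $(u,v)(T)=e^{-\im\Theta}(v,u)(0)$, where
\[
\Theta=\int_0^K\frac{\sin\psi\cos\psi\,\Delta(\psi)\,D}{1-sD}\,d\tau,\qquad D=\dn^2\tau,\quad s=\sin^2\psi .
\]
The equality $\Theta=\Gamma$ is a classical formula for the complete integral of the third kind, and it can be checked as follows. With $\ell=k'^2$, we have
\[
\Delta(\psi)\,\partial_\psi\frac{\sin\psi\cos\psi\,\Delta(\psi)\,D}{1-sD}
=D-\ell s+\frac12\,\partial_\tau^2\log(1-sD).
\]
Indeed, by $(\partial_\tau D)^2=4D(1-D)(D-\ell)$, both sides equal
\[
\frac{\bigl(1-2(1+\ell)s+3\ell s^2\bigr)D+(s-\ell s^3)D^2}{(1-sD)^2}.
\]
Since $\partial_\tau D$ vanishes at $0$ and $K$, integration over $[0,K]$ gives $\partial_\psi\Theta=\partial_\psi\Gamma$. Both functions tend to zero as $\psi\to0$.
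\end{proof}

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\eta\in(0,\pi/2)$. For each $k\in(0,1)$, the equation $\Gamma(\psi,k)=\eta$ has a unique root $\psi(k)\in(0,\pi/2)$. As $k$ runs from $0$ to $1$, the root $\psi(k)$ increases strictly from $\arcsin(2\eta/\pi)$ to $\eta$, and $K(k)/\sin\psi(k)$ increases strictly from $\pi^2/(4\eta)$ to $\infty$.
\end{lemma}

\begin{proof}
Existence, uniqueness and smoothness of $\psi(k)$ follow from $\partial_\psi\Gamma>0$ and \eqref{eq:legendre}. Next,
\[
\partial_k\Gamma=-\frac{(K-E)\sin\psi\cos\psi}{k\,\Delta(\psi)},
\]
because both sides vanish at $\psi=0$ and have the $\psi$-derivative
\[
-\frac{(K-E)(1-2\sin^2\psi+k'^2\sin^4\psi)}{k\,\Delta(\psi)^3}.
\]
Implicit differentiation now gives
\begin{align*}
\frac{d\psi}{dk}&=\frac{(K-E)\sin\psi\cos\psi}{k\,(E-k'^2K\sin^2\psi)},\\
\frac{d}{dk}\log\frac{K}{\sin\psi}
&=\frac{(E^2-k'^2K^2)\cos^2\psi+(E-k'^2K)^2\sin^2\psi}{kk'^2K\,(E-k'^2K\sin^2\psi)} .
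\end{align*}
Both are positive, since $K>E>k'K$. For fixed $\psi\in(0,\pi/2)$, we have $\Gamma\to\frac\pi2\sin\psi$ and $K\to\pi/2$ as $k\to0$, while $\Gamma\to\psi$ and $K\to\infty$ as $k\to1$. This gives the stated limits.
\end{proof}

\subsection{Classification of the profiles}

Let
\[
\mathcal S=\{\gamma,\ \pi-\gamma\}+2\pi\Z .
\]
For $\beta\in\mathcal S$, put $s_\beta=1$ if $\beta\equiv\gamma$ and $s_\beta=-1$ if $\beta\equiv\pi-\gamma\pmod{2\pi}$. The positive elements of $\mathcal S$ are $\gamma<\pi-\gamma<2\pi+\gamma<\cdots$, and only the first is smaller than $\pi/2$.

\begin{theorem}[Classification]\label{thm:class}
The $2$-periodic solutions of \eqref{eq:w} with $|w|\not\equiv1$ form the following compact, connected and pairwise disjoint families.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The zero solution.
\item For each $\beta\in\mathcal S$ with $\beta<\alpha$, the family $\mathcal C_\beta$ of the circular solution $z(t)=\sqrt{1-\beta/\alpha}\,e^{-\im s_\beta\beta t}$. It lies in $\Omega$ if and only if $\beta>0$.
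\item For each positive $\beta\in\mathcal S$ and each odd integer $\nu$ with
\begin{equation}\label{eq:range}
2\beta<\nu\pi<2\sqrt{\alpha\beta},
\end{equation}
a family $\mathcal T_{\beta,\nu}\subset\Omega$ with nonconstant modulus. It is the family of the solution $z=u$ of Lemma~\ref{lem:dimer}, where $(\psi,k)$ is uniquely determined by
\begin{equation}\label{eq:params}
\alpha\sin\psi=\nu K,\qquad \nu\,\Gamma\bigl(\min\{\psi,\pi-\psi\},k\bigr)=\beta,\qquad s_\beta\cos\psi>0 .
\end{equation}
\end{enumerate}
Only finitely many of these families lie in $\Omega$. If $\alpha\le\gamma$, only the zero solution does.
\end{theorem}

\begin{proof}
Suppose first that $P$ is a constant other than $0$ and $1$. Then $Q=P$ and $g=0$, so $v=su$ with $s=\pm1$. Thus $u=u(0)e^{-\im s\beta t}$ with $\beta=\alpha P$. Condition \eqref{eq:closing} reads $e^{-\im s\beta}=se^{-\im\gamma}$, which means $\beta\in\mathcal S$ and $s=s_\beta$. This gives (ii).

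Now let $P$ be nonconstant. The functions $P$ and $Q=P_1$ have the same strict sign, and $x=\log(P/Q)$ satisfies $\dot x=-4\alpha g$ and $\ddot x=-4\alpha^2(P-Q)$. If $P,Q<0$, then $x\ddot x\ge0$, so $\int_0^2\dot x^2\,dt=-\int_0^2x\ddot x\,dt\le0$. This forces $g\equiv0$ and makes $P$ constant. Hence $P,Q>0$.

Shift time so that $P$ is maximal at $t=0$. Then $g(0)=0$ and $Q(0)=P(-1)\le P(0)$. The inequality is strict, since otherwise $(P,Q,g)$ would be an equilibrium of \eqref{eq:PQg}. After a rotation we have $v(0)>0$, and then $u(0)$ is real. So \eqref{eq:ic} holds for some $\psi\in(0,\pi)$ and $k\in(0,1)$. This pair is determined by the family, through $\max P$, $\min P$ and the sign of $h$.

It remains to decide when the solution of Lemma~\ref{lem:dimer} satisfies \eqref{eq:closing}. It is necessary that $P(1)=Q(0)$, that is, $\dn(\alpha A)=k'$, or $\alpha A=\nu K$ with $\nu$ odd. Applying \eqref{eq:halfperiod} $\nu$ times, we see that \eqref{eq:closing} is equivalent to
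\begin{equation}\label{eq:closing2}
\alpha\sin\psi=\nu K,\qquad \nu\,\Gamma(\psi,k)\equiv\gamma\pmod{2\pi},\qquad \nu\ \text{odd}.
\end{equation}
By \eqref{eq:legendre}, $\psi=\pi/2$ is impossible, and \eqref{eq:closing2} is equivalent to \eqref{eq:params} for some $\beta\in\mathcal S\cap(0,\nu\pi/2)$. By Lemma~\ref{lem:mono} with $\eta=\beta/\nu$, the system \eqref{eq:params} is solvable if and only if $\alpha/\nu>\nu\pi^2/(4\beta)$, and the solution is then unique. This gives (iii).

Finally, \eqref{eq:range} implies $\beta<\nu\pi/2<\alpha$, and the last two assertions follow.
\end{proof}

The circular orbit $(CO)$ is $\mathcal C_\gamma$. The only possible family with $\nu=1$ is $\mathcal T_{\gamma,1}$, and it exists exactly when $\alpha>\alpha_0$.

\begin{corollary}[Sharp existence range]\label{cor:sharp}
Equation \eqref{eq:DDE} has a star-shaped periodic solution of type $(p,m)$ if and only if
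\[
\frac mp=\frac\gamma\pi\qquad\text{and}\qquad
\alpha>\min\{\alpha_0,\alpha_1\},\quad\text{where}\quad\alpha_1=\frac{9\pi^2}{4(\pi-\gamma)} .
\]
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:ansatz}(b), such a solution exists if and only if $m/p=\gamma/\pi$ and some family $\mathcal T_{\beta,\nu}$ exists. A family with $\nu=1$ exists exactly for $\alpha>\alpha_0$. For $\nu=3$ we have $\beta\in\{\gamma,\pi-\gamma\}$, so a family exists exactly for $\alpha>\alpha_1$. A family with $\nu\ge5$ requires $\alpha>5\pi/2$. But $\alpha_0\le5\pi/2$ if $\gamma\ge\pi/10$, and $\alpha_1\le5\pi/2$ if $\gamma\le\pi/10$.
\end{proof}

\begin{remark}
The same proof shows that no family with $\nu\ge3$ exists for $\alpha\le9\pi/4$. The seven solutions of Theorem~\ref{thm:MT} have $\alpha\le6$, so each of them equals $\tz$ up to a rotation and a time shift. For $\theta>2\pi/5$ we have $\alpha_1<\alpha_0$, so star-shaped solutions already exist below Hara's threshold. They are unstable by Theorem~\ref{thm:main}.
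\end{remark}

\subsection{Proof of Theorem~\ref{thm:exist}}

Lemma~\ref{lem:mono} with $\eta=\gamma$ gives the unique pair $(\psi,k)$. The corresponding solution $u$ of Lemma~\ref{lem:dimer} has $T=1$ and generates $\mathcal T_{\gamma,1}$. By \eqref{eq:phase} it is given by \eqref{eq:explicit}, and \eqref{eq:closing} gives $\tz(t+2)=e^{-2\im\gamma}\tz(t)$. The modulus $r(t)$ has minimal period $2$ and range $[r_-,r_+]$, and it equals $r_+$ exactly at the odd integers. The argument of $\tz$ decreases by $2\Theta=2\gamma$ over each interval of length $2$.

(a) A period of $\tz$ is a period of $r$, so it equals $2j$ with $j\in\Z$. The number $2j$ is a period if and only if $e^{-2\pi\im jm/p}=1$, that is, $p\mid j$. Over $[0,2p]$ the argument decreases by $2p\gamma=2\pi m$. The vertices are the $p$ points $e^{-2\pi\im jm/p}\tz(1)$.

(b) For each $t$, the points $\tz(t+2j)=e^{-2\im j\gamma}\tz(t)$ with $t+2j\ge T$ are dense in the circle of radius $r(t)$. These circles make up the annulus.

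(c) Lemma~\ref{lem:mono} gives $\psi<\gamma$, so $r_->\cos\gamma=\sin\theta$. The inequalities $r_-<r_+<1$ follow from $0<k'<1$. As $\alpha\to\infty$, we have $k\to1$ and $\psi\to\gamma$. The expansions $K=\log(4/k')+o(1)$ and $E=1+O(k'^2K)$ show that the integrand in \eqref{eq:Gamma} is $1+O(Ke^{-2K})$. Thus $\gamma-\psi=O(Ke^{-2K})$, and $1-r_+=O(e^{-2K})$. It follows that $K=\alpha\sin\psi=\alpha\cos\theta+o(1)$, which gives both estimates.\qed

\section{Floquet multipliers}\label{sec:floquet}

Each family $\cK$ of Theorem~\ref{thm:class} consists of fixed points of $F$. The \emph{multipliers} of $\cK$ are the nonzero eigenvalues of the complexification of $DF(\varphi)$, $\varphi\in\cK$, counted with algebraic multiplicity. They do not depend on $\varphi$. Along any solution of \eqref{eq:w}, the variational equation is
\begin{equation}\label{eq:var}
\dot\xi=\bigl(\im(\gamma+\alpha h)-\alpha g\bigr)\xi+\im\alpha ww_1\xi^*-\im\alpha P\,\xi(t-1).
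\end{equation}

\subsection{Reduction to a Dirac system}

For the nonzero families, we bring \eqref{eq:var} to the form
\begin{equation}\label{eq:zeta}
\dot\zeta=\im\bigl(d_0\zeta+W(t)\zeta^*-d_1\zeta(t-1)\bigr),\qquad W(t+1)=W(t),
\end{equation}
with real constants $d_0$ and $d_1\ne0$. On $\mathcal T_{\beta,\nu}$ we put $\xi=\sqrt P\,\zeta$. Since $\dot P=-2\alpha gP$, this removes the term $-\alpha g\xi$ and gives
\begin{equation}\label{eq:coefT}
d_0=\gamma+\alpha h,\qquad d_1=\alpha c,\qquad W=\alpha ww_1,\qquad\text{where}\quad c=\sqrt{PQ}.
\end{equation}
Here $h$ and $c$ are constant by \eqref{eq:PQg}, and $ww_1$ has period $1$ because $w$ has period $2$. On $\mathcal C_\beta$ we put $\xi=w\zeta$. Using $w_1=s_\beta w$ and $\dot w=\im(\gamma-s_\beta\beta)w$, we obtain
\begin{equation}\label{eq:coefC}
d_0=s_\beta\alpha,\qquad d_1=s_\beta\beta,\qquad W=s_\beta(\alpha-\beta).
\end{equation}
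Both substitutions are $2$-periodic. So $DF$ is conjugate to $\mathcal M^2$, where $\mathcal M$ is the time-one solution operator of \eqref{eq:zeta}.

Identify $\C$ with $\R^2$. The maps $\zeta\mapsto\im\zeta$ and $\zeta\mapsto b\zeta^*$ have the matrices
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\Sigma[b]=\begin{pmatrix}\re b&\imag b\\ \imag b&-\re b\end{pmatrix}.
\]
For $\sigma\in\C$, let $Y(t,\sigma)$ be the fundamental matrix, with $Y(0,\sigma)=I$, of the system
\begin{equation}\label{eq:dirac}
\dot y=B(t,\sigma)y,\qquad B=J\bigl((d_0-d_1\sigma)I+\Sigma[W(t)]\bigr),\qquad y\in\C^2 .
\end{equation}
Put $M(\sigma)=Y(1,\sigma)$ and $\delta(\sigma)=\frac12\tr M(\sigma)$. Since $\tr B=0$, we have $\det M=1$. Define the entire function
\[
f(\sigma)=\det\bigl(I-\sigma M(\sigma)\bigr)=1-2\sigma\delta(\sigma)+\sigma^2 .
\]

\begin{lemma}[Characteristic function]\label{lem:char}
\leavevmode
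\begin{enumerate}[label=\textup{(\alph*)}]
\item The multipliers are the numbers $\sigma^{-2}$, where $\sigma$ runs through the zeros of $f$, counted with multiplicity.
\item If $\delta(\sigma)\in[-1,1]$, then $\sigma$ is real.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Realize the complexification of $\mathcal M$ on $C([0,1],\C^2)$. Then $y=\mathcal M\varphi$ solves $\dot y=B(t,0)y-d_1J\varphi$ with $y(0)=\varphi(1)$. So $\mathcal M=\mathcal N+\mathcal R$, where $\mathcal N$ is a Volterra operator and $\mathcal R\varphi=Y(\cdot,0)\varphi(1)$ has rank two. The spectrum of $\mathcal N$ is $\{0\}$. By the Weinstein--Aronszajn formula~\cite[Chapter~IV, \S6]{Kato}, the algebraic multiplicity of $1/\sigma$ as an eigenvalue of $\mathcal M$ therefore equals the order of vanishing of $\det\bigl(I-\sigma\mathcal R(I-\sigma\mathcal N)^{-1}\bigr)$ at $\sigma$. Since $(I-\sigma\mathcal N)^{-1}Y(\cdot,0)=Y(\cdot,\sigma)$, this determinant is $f(\sigma)$. Squaring $\mathcal M$ gives (a).

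(b) The eigenvalues of $M(\sigma)$ have modulus one. So \eqref{eq:dirac} has a solution $y\ne0$ with $y(1)=\rho y(0)$ and $|\rho|=1$. With $\dagger$ denoting the conjugate transpose,
\[
\frac d{dt}\,y^\dagger Jy=2\im d_1(\imag\sigma)\,|y|^2 .
\]
The integral of the left-hand side over $[0,1]$ vanishes, so $\imag\sigma=0$.
\end{proof}

\begin{lemma}[Counting]\label{lem:count}
Suppose that $\delta=\cos\kappa$ on $[-1,1]$, where $\kappa$ is continuous, $\kappa(1)=0$, and $\kappa$ is smooth with $\kappa'<0$ on $(-1,1)$. Suppose also that $\delta'(1)>0$ and that $1+\delta$ vanishes at $-1$ to order $l\in\{0,1,2\}$. Let $N$ be the number of odd integers $j$ with $0<j\pi<\kappa(-1)$. Then $f$ has exactly $2N$ zeros in $|\sigma|<1$. On the unit circle it has a simple zero at $1$, vanishes to order $l$ at $-1$, and has no other zeros.
\end{lemma}

\begin{proof}
Consider the entire functions
\[
f_s(\sigma)=\frac{s(1+\sigma)^2-2\sigma\bigl(1+\delta(\sigma)\bigr)}{(1+\sigma)^l},\qquad 0\le s\le1,
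\]
so that $f=(1+\sigma)^lf_1$. Since $1+\delta\ge0$ on $[-1,1]$, its leading Taylor coefficient at $-1$ is positive. Hence $f_s(-1)>0$. A nonreal zero of $f_s$ on the unit circle would satisfy $\delta(\sigma)=-1+s(1+\re\sigma)\in[-1,1]$, contrary to Lemma~\ref{lem:char}(b). Finally, $f_s(1)=2^{2-l}(s-1)$.

So for $s<1$ there are no zeros on the unit circle, and the number of zeros in the disk does not depend on $s\in[0,1)$. By Lemma~\ref{lem:char}(b), the zeros of $1+\delta$ in the disk are real. They are the $N$ points where $\kappa$ is an odd multiple of $\pi$, and each is double. Including the factor $\sigma$, the function $f_0$ has $2N+1$ zeros in the disk.

Since $f_1'(1)=-2^{1-l}\delta'(1)$, the zero of $f_1$ at $1$ is simple. It continues to a real zero $\sigma(s)$ of $f_s$ with $\sigma'(1)=2/\delta'(1)>0$. Thus exactly one zero reaches the unit circle from the inside as $s\uparrow1$, and $2N$ zeros remain.
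\end{proof}

\subsection{The zero solution and the circular solutions}

\begin{proposition}\label{prop:circ}
The zero solution has a multiplier of modulus greater than one if $\alpha>\gamma$. So does $\mathcal C_\gamma$ if $\alpha>\alpha_0$, and so does every $\mathcal C_\beta$ with $\beta\ne\gamma$.
\end{proposition}

\begin{proof}
For the zero solution we need a root of $\lambda e^\lambda=-\alpha e^{\im\theta}$ with $\re\lambda>0$. For $\phi\in(0,\pi/2)$, put $\varrho=(\pi-\theta-\phi)/\sin\phi$. Then $\lambda=\varrho e^{-\im\phi}$ is a root when $\alpha=\varrho e^{\varrho\cos\phi}$. This expression tends to $\gamma$ as $\phi\to\pi/2$ and to $\infty$ as $\phi\to0$, so it takes every value above $\gamma$.

For $\mathcal C_\beta$, the coefficients \eqref{eq:coefC} are constant, and
\[
\delta=\cos\kappa,\qquad \kappa^2=\det B=(\alpha-\beta\sigma)^2-(\alpha-\beta)^2,\qquad \delta'(1)=\beta(\alpha-\beta).
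\]
If $\beta<0$, then $f(0)=1$, $f(1)=0$ and $f'(1)=-2\delta'(1)>0$. So $f$ has a zero in $(0,1)$.

If $0<\beta<\alpha$, then $\kappa^2$ has a negative derivative on $[-1,1]$. Lemma~\ref{lem:count} applies with $\kappa(-1)=2\sqrt{\alpha\beta}$ and $l\in\{0,2\}$. It gives a zero in the open disk whenever $4\alpha\beta>\pi^2$. For $\beta=\gamma$ this means $\alpha>\alpha_0$. For $\beta\ne\gamma$ it always holds, because $\alpha>\beta>\pi/2$.
\end{proof}

\subsection{The solutions with nonconstant modulus}\label{subsec:tori}

\begin{proposition}\label{prop:tori}
The family $\mathcal T_{\beta,\nu}$ has exactly $\nu-1$ multipliers of modulus greater than one. Its only multiplier on the unit circle is $1$, and this multiplier has algebraic multiplicity two.
\end{proposition}

\begin{proof}
We compute $\delta$ on $[-1,1]$ and apply Lemma~\ref{lem:count}. Normalize the solution by \eqref{eq:ic}. Then $h=\cos\psi\,\Delta(\psi)$ and $c=k'A^2$. The number $|h|+c$ is the inner product of the distinct unit vectors $(|\cos\psi|,A)$ and $(\Delta(\psi),k'A)$, so
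\begin{equation}\label{eq:hc}
|h|+c<1 .
\end{equation}

\emph{Step 1: two explicit solutions.} The symmetries give the solutions $\im w$ and $\dot w$ of \eqref{eq:var}. Hence $\im Pw_1=(\im\gamma w-\dot w)/\alpha$ is a solution as well. Dividing $\im cw\pm\im Pw_1$ by $\sqrt P$, we obtain the solutions
\[
\zeta_\pm=\im\bigl(\sqrt Q\,w\pm\sqrt P\,w_1\bigr)
\]
of \eqref{eq:zeta}. They are nonzero, since $Q|w|^2-P|w_1|^2=Q-P\not\equiv0$, and they satisfy $\zeta_\pm(t-1)=\pm\zeta_\pm(t)$. So they solve \eqref{eq:dirac} with $\sigma=\pm1$, and
\begin{equation}\label{eq:ends}
\delta(\pm1)=\pm1 .
\end{equation}

\emph{Step 2: a matrix that commutes with $M$.} For $\sigma\in[-1,1]$, define the $1$-periodic functions
\[
a=P+Q+2ch\sigma-2c^2\sigma^2,\qquad b=Qw^2+Pw_1^2+2c\sigma ww_1,\qquad L=J\bigl(aI+\Sigma[b]\bigr).
\]
We claim that $\dot L=BL-LB$. Written out, this equation is the pair
\begin{equation}\label{eq:lax}
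\dot a=2\imag(Wb^*),\qquad \dot b=2\im\bigl((d_0-d_1\sigma)b-aW\bigr).
\end{equation}
If $\dot\zeta=\im\bigl((d_0-d_1\sigma)\zeta+W\zeta^*\bigr)$, then $(|\zeta|^2,-\zeta^2)$ solves \eqref{eq:lax}. At $\sigma=\pm1$ we have $(a,b)=(|\zeta_\pm|^2,-\zeta_\pm^2)$, so \eqref{eq:lax} holds there. Both equations are affine in $\sigma$, because the terms in $\sigma^2$ cancel by \eqref{eq:coefT}. Hence they hold for all $\sigma\in[-1,1]$.

It follows that $L(t)=YL(0)Y^{-1}$. Since $L(1)=L(0)$, the matrix $M$ commutes with $L(0)$. At $t=0$ the numbers $w$ and $w_1$ are real, so $ww_1=h$ and $h^2=1-P-Q+c^2$. This gives
\[
L(0)=\begin{pmatrix}0&-2c^2(1-\sigma^2)\\ 2\bigl(1-(h-c\sigma)^2\bigr)&0\end{pmatrix}.
\]
The lower left entry is positive by \eqref{eq:hc}. So $L(0)$ is traceless and not scalar, and $M=\delta I+\mu L(0)$ for a real number $\mu=\mu(\sigma)$. Taking determinants, we find
\begin{equation}\label{eq:det}
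1=\delta^2+4c^2R\mu^2,\qquad R(\sigma)=(1-\sigma^2)\bigl(1-(h-c\sigma)^2\bigr).
\end{equation}

\emph{Step 3: the function $\delta$.} Variation of constants gives $\partial_\sigma M=M\int_0^1Y^{-1}(\partial_\sigma B)Y\,dt$. Here $\partial_\sigma B=-\alpha cJ$, $YMY^{-1}=\delta I+\mu L(t)$ and $\tr(LJ)=-2a$. Taking the trace yields
\begin{equation}\label{eq:dprime}
\delta'=2\alpha c\,\mu\,q,\qquad q(\sigma)=\frac12\int_0^1a\,dt=\frac{A^2E}{K}+ch\sigma-c^2\sigma^2 .
\end{equation}
The polynomial $q$ is concave, and $q(\pm1)=\frac12\int_0^1|\zeta_\pm|^2dt>0$. So $q>0$ on $[-1,1]$. Equations \eqref{eq:det} and \eqref{eq:dprime} give $R\,\delta'^2=\alpha^2q^2(1-\delta^2)$. Put
\[
\kappa(\sigma)=\alpha\int_\sigma^1\frac{q(s)}{\sqrt{R(s)}}\,ds .
\]
This is an analytic coordinate on $(-1,1)$, in which $(d\delta/d\kappa)^2=1-\delta^2$. The function $\delta$ is analytic, and it is nonconstant by \eqref{eq:ends}. Differentiating, we obtain $d^2\delta/d\kappa^2=-\delta$, and $\delta(1)=1$ then gives $\delta=\cos\kappa$ on $[-1,1]$.

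Near the endpoints, $\kappa(\sigma)\sim C_+\sqrt{1-\sigma}$ and $\kappa(-1)-\kappa(\sigma)\sim C_-\sqrt{1+\sigma}$, respectively, with $C_\pm>0$. Together with \eqref{eq:ends}, this shows that $\delta'(\pm1)=C_\pm^2/2>0$.

\emph{Step 4: the value $\kappa(-1)$.} Since $\alpha=\nu K/A$, we have $\kappa(-1)=\nu\,G(\psi,k)$, where
\[
G(\psi,k)=\frac KA\int_{-1}^1\frac{q(s)}{\sqrt{R(s)}}\,ds .
\]
By \eqref{eq:hc}, $G$ is continuous in $\psi\in(0,\pi)$. Steps 1--3 use only \eqref{eq:closing2}, and not the restriction $\gamma<\pi/2$. For any $\psi\in(0,\pi)$ we may thus apply them to \eqref{eq:w} with $\nu=1$ and with $(\alpha,\gamma)$ replaced by $(K/A,\Gamma(\psi,k))$. This gives $\cos G(\psi,k)=-1$, so $G$ does not depend on $\psi$. At $\psi=\pi/2$ we have $A=1$, $h=0$ and $c=k'$, and \eqref{eq:legendre} gives
\[
G=\int_{-1}^1\frac{E-k'^2Ks^2}{\sqrt{(1-s^2)(1-k'^2s^2)}}\,ds=2\Gamma(\pi/2,k)=\pi .
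\]
Hence $\kappa(-1)=\nu\pi$. Lemma~\ref{lem:count} applies with $l=1$ and $2N=\nu-1$, and Lemma~\ref{lem:char}(a) completes the proof.
\end{proof}

\section{Global dynamics}\label{sec:global}

In this section, a family always means one of those in Theorem~\ref{thm:class}.

\subsection{Convergence of all solutions}

\begin{proposition}[Convergence]\label{prop:conv}
For every $\varphi\in\Omega$ there is a family $\cK\subset\Omega$ with $\dist(\Phi_t\varphi,\cK)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The orbit is precompact. So its limit set $\omega(\varphi)\subset\overline\Omega$ is nonempty, compact, connected and invariant, and $\cV$ is constant on it. By Corollary~\ref{cor:ansatz}(a), each point of $\omega(\varphi)\cap\Omega$ is fixed by $F$ and thus lies in a family. Each point of $\omega(\varphi)\cap\partial\Omega$ is the image under $\Phi_1$ of a point of $\partial\Omega$. It therefore lies on the circle $\mathcal B=\{s\mapsto e^{\im(\chi+\gamma s)}:\chi\in\R\}$.

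The circle $\mathcal B$ and the families in $\Omega$ are finitely many disjoint compact sets, so $\omega(\varphi)$ is contained in one of them. Suppose that $\omega(\varphi)\subset\mathcal B$. Then $P(t)\to0$ and $g(t)\to-\sin\gamma<0$. But $P>0$ and $\dot P=-2\alpha gP$, so $P$ is eventually increasing. This is a contradiction.
\end{proof}

\subsection{The unstable families}

The next lemma needs no assumption about multipliers on the unit circle. It therefore also covers the bifurcation values of $\alpha$.

\begin{lemma}[Thin stable sets]\label{lem:thin}
Let $\cK$ be a family with a multiplier of modulus greater than one. Then $\cK$ is unstable, and the set of $\varphi\in\Omega$ whose orbits converge to $\cK$ is meagre.
\end{lemma}

\begin{proof}
Choose $1<\lambda_1<\lambda_2$ so that no multiplier has its modulus in $(1,\lambda_2]$. For $y\in\cK$, let $T_y=DF(y)$, and let $\Pi_y\ne0$ be its spectral projection for the multipliers outside the unit circle. With negative powers taken on the range of $\Pi_y$, define the seminorms
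\[
|e|^+_y=\sum_{j\ge0}\lambda_2^{\,j}\norm{T_y^{-j}\Pi_ye},\qquad
|e|^-_y=\sum_{j\ge0}\lambda_1^{-j}\norm{T_y^{\,j}(I-\Pi_y)e}.
\]
Since $\cK$ is compact, Cauchy's formula for the powers shows that the series converge uniformly for $y\in\cK$ and $\norm e\le1$. So the seminorms are continuous in $y$, uniformly for $\norm e\le1$, and their sum is uniformly equivalent to the norm. Moreover,
\[
|T_ye|^+_y\ge\lambda_2|e|^+_y,\qquad |T_ye|^-_y\le\lambda_1|e|^-_y .
\]
Let $C_y$ be the nonempty open cone $\{e:|e|^+_y>|e|^-_y\}$. Let $Z_\varepsilon$ be the set of points all of whose iterates $F^j$, $j\ge0$, exist and lie within distance $\varepsilon$ of $\cK$.

\emph{Claim.} For small $\varepsilon>0$, if $x,x'\in Z_\varepsilon$, $y\in\cK$, $\norm{x-y}\le\varepsilon$ and $\norm{x'-x}\le\varepsilon$, then $x'-x\notin C_y$.

Suppose that $x'-x\in C_y$. Put $e_j=F^j(x')-F^j(x)$, and choose $y_j\in\cK$ with $y_0=y$ and $\norm{F^j(x)-y_j}\le\varepsilon$. Below, $O(\cdot)$ and $o(1)$ refer to $\varepsilon\to0$ and are uniform in $j,x,x',y$. The map $F$ fixes $\cK$ pointwise and has a bounded derivative near $\cK$. So it moves the points of $Z_\varepsilon$ by $O(\varepsilon)$, and
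\[
\norm{y_{j+1}-y_j}=O(\varepsilon),\qquad \norm{e_{j+1}-e_j}=O(\varepsilon).
\]
Assume inductively that $e_j\in C_{y_j}$ and $\norm{e_j}\le\sqrt\varepsilon$. Then $\norm{e_{j+1}-T_{y_j}e_j}=o(1)|e_j|^+_{y_j}$. For $y'\in\{y_j,y_{j+1}\}$ it follows that
\[
|e_{j+1}|^+_{y'}\ge(\lambda_2-o(1))|e_j|^+_{y_j},\qquad
|e_{j+1}|^-_{y'}\le(\lambda_1+o(1))|e_j|^+_{y_j}.
\]
Taking $y'=y_{j+1}$ gives $e_{j+1}\in C_{y_{j+1}}$ and $|e_{j+1}|^+_{y_{j+1}}\ge\lambda_1|e_j|^+_{y_j}$. Taking $y'=y_j$ gives
\[
(\lambda_1-1)|e_j|^+_{y_j}\le|e_{j+1}-e_j|^+_{y_j}=O(\varepsilon).
\]
Hence $\norm{e_j}=O(\varepsilon)$, and then $\norm{e_{j+1}}=O(\varepsilon)\le\sqrt\varepsilon$. This closes the induction. The sequence $e_j$ is thus bounded and grows geometrically, which is impossible. The claim follows.

Fix such an $\varepsilon$. With $x=y$, the claim shows that there are points arbitrarily close to $y$ that are not in $Z_\varepsilon$. So $\cK$ is unstable.

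Next, $DF^N(\varphi)$ has dense range for all $\varphi\in\Omega$ and $N\ge0$. Indeed, it is a product of time-one solution operators of \eqref{eq:var} along a solution with $P>0$. Take a $C^1$ function $\xi$ on a unit interval that satisfies \eqref{eq:var} at the right endpoint. Solving \eqref{eq:var} for $\xi(t-1)$ extends $\xi$ continuously to the preceding unit interval, so $\xi$ is in the range of the corresponding operator. The condition only prescribes the derivative at one endpoint in terms of the two endpoint values, so such functions are dense in the supremum norm.

The set $\{\varphi\in\Omega:F^N(\varphi)\in Z_\varepsilon\}$ is closed in $\Omega$. Suppose that it has an interior point $\varphi$. Put $x=F^N(\varphi)$, take $y\in\cK$ with $\norm{x-y}\le\varepsilon$, and choose $\xi$ with $DF^N(\varphi)\xi\in C_y$. For small $s>0$, the point $x'=F^N(\varphi+s\xi)$ contradicts the claim. So these sets are nowhere dense. Their union over $N$ contains every $\varphi\in\Omega$ whose orbit converges to $\cK$.
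\end{proof}

\subsection{The stable family and proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Corollary~\ref{cor:ansatz}(b), Theorem~\ref{thm:class} and Proposition~\ref{prop:conv}.

We prove (b) and (c) together. By Propositions~\ref{prop:circ} and~\ref{prop:tori}, every family other than $\cK_s$ has a multiplier of modulus greater than one. By Lemma~\ref{lem:thin}, it is unstable and attracts only a meagre subset of $\Omega$. Proposition~\ref{prop:conv} and Baire's theorem show that the basin of $\cK_s$ is dense in $\Omega$. If $\alpha\le\gamma$, there is no other family in $\Omega$, and the basin is all of $\Omega$.

The functional $\cV$ has a constant value $V_s$ on $\cK_s$. It satisfies $\cV\ge V_s$ on the basin, and hence on all of $\Omega$ by continuity. Let $\varepsilon>0$ be so small that the closed $\varepsilon$-neighborhood of $\cK_s$ lies in $\Omega$ and meets no other family. Suppose that there are $\varphi_j$ and $t_j>0$ with
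\[
\dist(\varphi_j,\cK_s)\to0,\qquad \dist(\Phi_{t_j}\varphi_j,\cK_s)=\varepsilon .
\]
Continuous dependence gives $t_j\to\infty$. So a subsequence of $\Phi_{t_j}\varphi_j$ converges to some $\varphi\in\Omega$ at distance $\varepsilon$ from $\cK_s$, and $\cV(\varphi)\le\lim\cV(\varphi_j)=V_s$. As $V_s$ is the minimum of $\cV$, the functional is constant along the orbit of $\varphi$. By Corollary~\ref{cor:ansatz}(a), $\varphi$ lies in a family, contrary to the choice of $\varepsilon$.

Thus $\cK_s$ is stable. By Proposition~\ref{prop:conv}, an orbit that remains in the $\varepsilon$-neighborhood converges to $\cK_s$. So $\cK_s$ is asymptotically stable, and its basin is open.

(d) Now $\cK_s=\mathcal T_{\gamma,1}$. Let $\varphi$ be in the basin, and let $y\in\cK_s$ be a limit point of the sequence $F^j(\varphi)$. Let $w$ be the profile of $\tz$. The map $(\chi,t)\mapsto e^{\im\chi}w^{[t]}$ is an immersion, because $|w|$ is not constant on any interval. So $y$ lies on a smooth surface of fixed points contained in $\cK_s$. By Proposition~\ref{prop:tori}, its tangent plane $X_c$ at $y$ is the whole generalized eigenspace of $DF(y)$ for the multiplier $1$. On the complementary invariant subspace $X_s$, the restriction $T$ of $DF(y)$ has spectral radius less than one. Choose an equivalent norm in which $\norm T<1$.

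Near $y$ the surface is a graph over $X_c$. Subtracting this graph gives $C^1$ coordinates $(x_c,x_s)\in X_c\times X_s$, centered at $y$, in which
\[
F(x_c,x_s)=(x_c,Tx_s)+H(x_c,x_s),\qquad H(x_c,0)=0,\quad DH(0,0)=0 .
\]
Fix $\varepsilon'>0$ with $\vartheta=\norm T+\varepsilon'<1$. On a small neighborhood of the origin, both components of $H$ are bounded by $\varepsilon'\norm{x_s}$. There each iteration multiplies $\norm{x_s}$ by at most $\vartheta$ and changes $x_c$ by at most $\varepsilon'\norm{x_s}$. An orbit that comes sufficiently close to $y$ therefore remains in this neighborhood and converges geometrically to a point $(x_c^\infty,0)$ of the surface.

Thus $F^j(\varphi)$ converges geometrically to some $e^{\im\chi'}w^{[t_0]}$. The maps $\Phi_t$, $0\le t\le2$, are uniformly Lipschitz near $\cK_s$, so the convergence is exponential in continuous time as well. Multiplying by $e^{-\im\gamma t}$ gives (d) with $\chi=\chi'+\gamma t_0$.
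\end{proof}

\section*{Concluding remarks}

For all $\alpha>0$ and $0<|\theta|<\pi/2$, we have determined the nonconstant periodic solutions of \eqref{eq:DDE}, their stability, and the possible limits of solutions with $|z(0)|<1$. A typical such solution tends to zero for $\alpha\le\pi/2-|\theta|$, to the circular orbit up to and including $\alpha_0=\pi^2/(2\pi-4|\theta|)$, and to the elliptic solution \eqref{eq:explicit} beyond that value. The rationality of $\theta/\pi$ plays no role in the dynamics in the rotating frame. It only decides whether the limiting curve closes in the original frame.

Some questions are not addressed here. We have not treated $\theta=0$, where the two thresholds coincide, and outside the unit disk we have considered only periodic solutions. At the two threshold values we prove asymptotic stability but give no rate of convergence. Finally, Section~\ref{sec:floquet} gives the number of unstable multipliers of each nonzero family in $\Omega$, but we have not determined which families are joined by connecting orbits.

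\begin{thebibliography}{99}

\bibitem{AL} M.~J. Ablowitz and J.~F. Ladik, Nonlinear differential-difference equations and Fourier analysis, \emph{J. Math. Phys.} 17 (1976), 1011--1018.

\bibitem{BS} I.~V. Barashenkov and F.~S. Smuts, Swinging waves in the Ablowitz--Ladik equation, arXiv:2603.08748.

\bibitem{BF} P.~F. Byrd and M.~D. Friedman, \emph{Handbook of Elliptic Integrals for Engineers and Scientists}, 2nd ed., Springer, 1971.

\bibitem{CW} S.-N. Chow and H.-O. Walther, Characteristic multipliers and stability of symmetric periodic solutions of $\dot x(t)=g(x(t-1))$, \emph{Trans. Amer. Math. Soc.} 307 (1988), 127--142.

\bibitem{dW} B.~de Wolff, Characteristic matrix functions for delay differential equations with symmetry, arXiv:2201.12190.

\bibitem{DMN} B.~A. Dubrovin, V.~B. Matveev and S.~P. Novikov, Non-linear equations of Korteweg--de Vries type, finite-zone linear operators, and Abelian varieties, \emph{Russian Math. Surveys} 31 (1976), 59--146.

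\bibitem{HVL} J.~K. Hale and S.~M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations}, Springer, 1993.

\bibitem{Hara} T.~Hara, The asymptotic stability and star shaped periodic solutions for delay differential system, \emph{Nonlinear Anal.} 30 (1997), 4555--4563.

\bibitem{HS} T.~Hara and J.~Sugie, Stability region for systems of differential-difference equations, \emph{Funkcial. Ekvac.} 39 (1996), 69--86.

\bibitem{Henry} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KY} J.~L. Kaplan and J.~A. Yorke, Ordinary differential equations which yield periodic solutions of differential delay equations, \emph{J. Math. Anal. Appl.} 48 (1974), 317--324.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LN} A.~L\'opez-Nieto, Global bifurcation of periodic solutions in delay equations with symmetric monotone feedback, arXiv:2002.01313.

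\bibitem{MT} S.~Motonaga and A.~Takayasu, Star-shaped periodic solutions of a system of delay differential equations: A computer-assisted proof, arXiv:2611.04530.

\bibitem{Nak1} Y.~Nakata, A periodic solution of period two of a delay differential equation, arXiv:1801.09244.

\bibitem{Nak2} Y.~Nakata, Period-two solution for a class of distributed delay differential equations, arXiv:2207.13615.

\bibitem{SH} S.~Sakata and T.~Hara, Star-shaped periodic solutions for $\dot x(t)=-\alpha\{1-\|x(t)\|^2\}R(\theta)x([t])$, \emph{RIMS K\^oky\^uroku} 1083.

\bibitem{Tak} A.~Takayasu, Star-shaped periodic solutions of a system of delay differential equations: numerical evidence and verified computation (in Japanese), \emph{RIMS K\^oky\^uroku} 2232.

\end{thebibliography}

\end{document}
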